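\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\vr}{\varrho}
\newcommand{\vp}{\varphi}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vf}{\mathbf f}
\newcommand{\vg}{\mathbf g}
\newcommand{\vh}{\mathbf h}
\newcommand{\vd}{\mathbf d}
\newcommand{\vs}{\mathbf s}
\newcommand{\vF}{\mathbf F}
\newcommand{\vJ}{\mathbf J}
\newcommand{\SSS}{\mathbb S}
\newcommand{\II}{\mathbb I}
\newcommand{\Bog}{\mathcal B}
\newcommand{\YY}{\mathcal Y}
\newcommand{\KK}{\mathcal K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
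\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Inverse of the divergence and homogenization of steady compressible flows up to the critical size of the holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an inverse of the divergence on a perforated domain in $\R^3$ which satisfies hole-by-hole bounds independent of the number, size and position of the holes. We apply it to the stationary compressible Navier--Stokes system with adiabatic exponent $\gamma\ge2$. The holes leave no trace in the limit whenever the sum of their radii tends to zero. For holes of size $\e^\alpha$ at distance $\e$, this is the whole range $\alpha>3$. For $\alpha=3$ we show that a friction force appears, and that it is strictly weaker than the Brinkman force of the incompressible theory.
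\end{abstract}

\section{Introduction}

A viscous fluid moving among many small fixed obstacles is expected to obey, on large scales, an effective equation in which the obstacles no longer appear. Consider holes of diameter $\e^\alpha$ at mutual distance $\e$ in three dimensions. For stationary \emph{incompressible} flows, Allaire \cite{All}, building on Tartar \cite{Tar}, proved that the limit is
\begin{itemize}
\item Darcy's law if $\alpha<3$;
\item Brinkman's law, with friction given by the Stokes resistance matrix of a hole, if $\alpha=3$;
\item the original system if $\alpha>3$.
\end{itemize}

For \emph{compressible} fluids with pressure $p(\vr)=a\vr^\gamma$ the picture is incomplete. Masmoudi \cite{Mas} treated $\alpha=1$. For the stationary system and $\alpha>3$, Feireisl and Lu \cite{FL} showed that the equations are unchanged if $\gamma\ge3$. Diening, Feireisl and Lu \cite{DFL} constructed an inverse of the divergence whose norm from $L^q$ to $W^{1,q}_0$ is at most $C(1+\e^{((3-q)\alpha-3)/q})$. They deduced the same conclusion for
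\begin{equation}\label{old}
2<\gamma\le3,\qquad \alpha>\frac{2\gamma-3}{\gamma-2}.
\end{equation}
The threshold in \eqref{old} exceeds $3$ for $\gamma<3$ and tends to infinity as $\gamma\to2$. To our knowledge it has not been lowered. Subsequent work concerns, among other things, random holes \cite{BO23}, evolutionary flows \cite{LS,OP}, and hard sphere pressures \cite{CO}. Oschmann and Pokorn\'y \cite{OP} also discuss why $\gamma>2$ seems to be the natural limit in the steady case. The critical case $\alpha=3$ is listed as open in \cite{DFL}. The results on it that we know combine homogenization with a low Mach number limit, and arrive at the incompressible Brinkman system \cite{BO22,BLMO}.

We prove the following for every $\gamma\ge2$, the endpoint included.
\begin{itemize}
\item The system is unchanged in the limit as soon as the sum of the radii of the holes tends to zero. The radii may be different, and the distance between two holes need only be comparable to their size. In particular, \eqref{old} can be replaced by $\alpha>3$.
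\item For $\alpha=3$, at fixed Mach number, the limit is a compressible system with a friction force, so the condition $\alpha>3$ is sharp. The friction is \emph{not} given by the Stokes resistance matrix. It lies in a set determined by a cell problem with nonnegative pressure.
\end{itemize}

Condition \eqref{old} arises when the convective term is estimated by the global $L^q$ norm of the gradient of a test function, which involves a sum over all holes. But the velocity vanishes on each hole, so near a hole it is controlled by the \emph{local} dissipation, and the local dissipations are summable. Hence only a maximum over the holes is needed. The pressure is removed by correcting test functions without changing their divergence. Such corrections go back to \cite{Tar,All}; at the scale of the holes they are used in \cite{DFL} and by Bravin \cite{Bra}. The failure of the classical Brinkman law has a simple cause. Stokes flow past a hole of critical size requires a pressure of order $-\e^{-3}$ behind the hole, whereas $p(\vr)\ge0$.

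Section \ref{sec:main} contains the setting and the results. The inverse of the divergence is built in Section \ref{sec:bog}. Section \ref{sec:hom} gives the uniform estimates and the passage to the limit, and Section \ref{sec:crit} deals with holes of critical size.

\section{Preliminaries, formulation of the problem, main results}\label{sec:main}

We write $\langle v\rangle_D$ for the mean of $v$ over $D$, $L^q_0(D)$ for the functions in $L^q(D)$ with mean zero, and $\|\cdot\|_{q,\infty}$ for the norm of the weak Lebesgue space $L^{q,\infty}$. The space $W^{-1,s}(D)$ is the dual of $W_0^{1,s'}(D)$, the latter normed by $\|\nabla\cdot\|_{s'}$. Constants $C$ do not depend on $\e$ unless stated otherwise.

We use three known facts. First, on a bounded John domain $D$ there is a linear operator $\Bog_D:L^q_0(D)\to W^{1,q}_0(D;\R^3)$, the same for all $1<q<\infty$, with
\begin{equation}\label{john}
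\dive\Bog_Df=f,\qquad\|\nabla\Bog_Df\|_{q}\le C\|f\|_{q},
\end{equation}
where $C$ depends only on $q$ and the John constant \cite{Bog,ADM,DRS}. Second, by duality, if $D$ is also Lipschitz and $\Pi\in L^1(D)$, then
\begin{equation}\label{necas}
\|\Pi-\langle\Pi\rangle_D\|_{L^s(D)}\le C\|\nabla\Pi\|_{W^{-1,s}(D)},\qquad1<s<\infty .
\end{equation}
This constant depends only on $s$ and the John constant, and by interpolation it is locally bounded in $s$. Third, the Sobolev and H\"older inequalities in Lorentz spaces \cite{ON} give
\begin{equation}\label{oneil}
\|\sigma w\|_{2}\le C\|\sigma\|_{3,\infty}\|\nabla w\|_2,\qquad w\in W^{1,2}(\R^3).
\end{equation}

\subsection{The perforated domain}\label{sec:dom}

Let $\Om\subset\R^3$ be a bounded domain of class $C^2$, and let $\e$ run through a sequence tending to zero. For each $\e$ we are given finitely many pairwise disjoint balls $B_n=B(x_n,r_n)\subset\Om$ and shapes $T_n\subset B(0,1/2)$, each the closure of a $C^2$ domain. Their dependence on $\e$ is not displayed. We set
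\[
T_{\e,n}=x_n+r_nT_n,\qquad\Om_\e=\Om\setminus\bigcup_nT_{\e,n},\qquad Y_n=B_n\setminus T_{\e,n},\qquad H_\e=\bigcup_nB_n,\qquad\Sigma_\e=\sum_nr_n .
\]
We assume that the shapes do not degenerate: $|T_n|\ge c_0>0$, and $B(0,1)\setminus T_n$ is a John domain, with constants independent of $n$ and $\e$. This holds, for instance, if there are finitely many shapes, all with connected complement. The number $\Sigma_\e$ is then comparable to the sum of the Newtonian capacities of the holes.

A few supplementary statements use the classical separation condition: for a fixed $\delta_0>0$,
\begin{equation}\label{sep}
r_n\le\e^3/\delta_0,\quad\text{and the balls }B_n^*=B(x_n,\delta_0\e)\supset B_n\text{ are pairwise disjoint subsets of }\Om .
\end{equation}
Holes of size $\e^\alpha$ at distance $\e$, with $\alpha\ge3$, satisfy \eqref{sep} and $\Sigma_\e\le C\e^{\alpha-3}$.

\subsection{The stationary Navier--Stokes system}

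In $\Om_\e$ we consider
\begin{equation}\label{NS}
\dive(\vr\vu)=0,\qquad\dive(\vr\vu\otimes\vu)+\nabla p(\vr)=\dive\SSS(\nabla\vu)+\vr\vf+\vg,
\end{equation}
with $\vu=0$ on $\partial\Om_\e$ and prescribed mass $M>0$. Here $\vf,\vg\in L^\infty(\Om;\R^3)$, $p(\vr)=a\vr^\gamma$ with $a>0$, and
\[
\SSS(\nabla\vu)=\mu\Big(\nabla\vu+\nabla^t\vu-\frac23\dive\vu\,\II\Big)+\eta\dive\vu\,\II,\qquad\mu>0,\quad\eta\ge0 .
\]
We put $\nu=\frac43\mu+\eta$ and assume $\gamma\ge2$ throughout.

\subsection{Weak solutions}

Densities, velocities and test functions are always extended by zero.

\begin{defi}
A \emph{finite energy weak solution} in $\Om_\e$ is a pair $0\le\vr\in L^\gamma(\Om_\e)$, $\vu\in W^{1,2}_0(\Om_\e;\R^3)$ such that $\int\vr=M$, the first equation in \eqref{NS} holds in $\mathcal D'(\R^3)$, the second holds in $\mathcal D'(\Om_\e)$, and
\begin{equation}\label{energy}
\int\SSS(\nabla\vu):\nabla\vu\le\int(\vr\vf+\vg)\cdot\vu .
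\end{equation}
The same definition applies in $\Om$.
\end{defi}

Such solutions exist, see \cite{Lions,NS}. Since $\vr\in L^2$, the continuity equation can be renormalized \cite{DL}, \cite[Chapter 3]{NS}. Thus, if $\theta$ is bounded, continuous and zero near the origin, then
\begin{equation}\label{ren}
\dive(b(\vr)\vu)+\theta(\vr)\dive\vu=0\ \text{ in }\mathcal D'(\R^3),\qquad b(s)=s\int_0^s\frac{\theta(t)}{t^2}\,dt .
\end{equation}
Integrating and letting $\theta$ increase to the identity, we get
\begin{equation}\label{rdiv}
\int\vr\dive\vu=0 .
\end{equation}
Both identities use only the continuity equation, $\vr\in L^2$ and $\vu\in W_0^{1,2}$.

The next lemma is standard. It involves no uniformity in $\e$.

\begin{lemma}\label{lem:int}
Let $\beta=\beta(\gamma)=\min\{3\gamma-3,2\gamma\}$. Every finite energy weak solution has $\vr\in L^\beta$. Consequently the momentum equation can be tested with $W^{1,q}_0(\Om_\e;\R^3)$, where $q=(\beta/\gamma)'\in[2,3]$.
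\end{lemma}

\begin{proof}
If $\vr\in L^t$ with $t\ge2$, then $\vr|\vu|^2\in L^s$ for $\frac1s=\max\{\frac12,\frac13+\frac1t\}$. By \eqref{necas}, $\|\vr\|_{\gamma s}^\gamma\le C(1+\|\vr\|_t)$, where $C$ may depend on $\e$ and the solution but not on $t$. Iterate this, starting from $t=\gamma$. The exponents increase to $\beta$ and the norms stay bounded, so $\vr\in L^\beta$. Hence $p(\vr)$, $\vr|\vu|^2$ and $\nabla\vu$ belong to $L^{\beta/\gamma}$.
\end{proof}

\subsection{Main results}

\subsubsection{Inverse of the divergence}

We measure gradients one hole at a time:
\[
[\phi]_q=\|\nabla\phi\|_{L^q(\Om\setminus H_\e)}+\max_n\|\nabla\phi\|_{L^q(B_n)} .
\]

\begin{theorem}\label{thm:bog}
Let $\Om_\e$ be as in Section \ref{sec:dom}. There is a linear operator $\Bog_\e:L^q_0(\Om_\e)\to W^{1,q}_0(\Om_\e;\R^3)$, $1<q<\infty$, such that $\dive\Bog_\e f=f$ and
\begin{align}
[\Bog_\e f]_q&\le C\|f\|_q\qquad\text{for }1<q<3,\label{b1}\\
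[\Bog_\e f]_3+(1+\Sigma_\e)^{-1/2}\|\nabla\Bog_\e f\|_2&\le C\|f\|_2^{1/2}\|f\|_6^{1/2}.\label{b2}
\end{align}
The constants do not depend on the number, the radii or the positions of the holes. If \eqref{sep} holds, then also $\|\nabla\Bog_\e f\|_2\le C\|f\|_2$.
\end{theorem}

\subsubsection{Holes of subcritical size}

\begin{theorem}\label{thm:sub}
Let $\gamma\ge2$, let $\Om_\e$ be as in Section \ref{sec:dom}, and assume $\Sigma_\e\to0$. Let $[\vr_\e,\vu_\e]$ be finite energy weak solutions in $\Om_\e$. Then
\begin{equation}\label{bounds}
\|\vr_\e\|_{L^{3\gamma/2,\infty}(\Om)}+\|\vu_\e\|_{W^{1,2}_0(\Om)}\le C .
\end{equation}
Along a subsequence,
\begin{equation}\label{conv}
\vr_\e\to\vr\ \text{ strongly in }L^q(\Om)\text{ for all }q<\tfrac{3\gamma}2,\qquad\vu_\e\to\vu\ \text{ weakly in }W^{1,2}_0(\Om;\R^3),
\end{equation}
and $[\vr,\vu]$ is a finite energy weak solution of \eqref{NS} in $\Om$. If $\gamma>2$ and \eqref{sep} holds, then $\vr_\e$ is also bounded in $L^{\beta(\gamma)}(\Om)$.
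\end{theorem}

\subsubsection{Holes of critical size}

Fix one shape $T$ and a number $\kappa>0$. Let $x_n$ run through the points of $\e\mathbb Z^3$ for which $Q_n=x_n+\e(-\frac12,\frac12)^3$ lies in $\Om$, and let
\begin{equation}\label{critical}
T_n=T,\qquad r_n=r=\kappa\e^3 .
\end{equation}
To describe the flow near one hole, put $\YY=\R^3\setminus T$ and, for $U\in\R^3$,
\[
X_U=\{\vv:\ \vv-U\in L^6(\R^3),\ \nabla\vv\in L^2(\R^3),\ \vv=0\text{ on }T\},\qquad\fa(\vv,\vw)=\int_{\R^3}\SSS(\nabla\vv):\nabla\vw .
\]
The form $\fa$ is symmetric, and $\fa(\vv,\vv)\ge\mu\|\nabla\vv\|_2^2$ on each $X_U$. Suppose that $(\vv,\Pi)\in X_U\times L^2(\YY)$ solves
\begin{equation}\label{cell1}
\dive\SSS(\nabla\vv)=\nabla\Pi\quad\text{in }\mathcal D'(\YY).
\end{equation}
Its \emph{drag} is the vector $\vd$ defined by
\begin{equation}\label{drag}
\vd\cdot V=\fa(\vv,\vw)-\int_\YY\Pi\dive\vw,\qquad V\in\R^3,\ \vw\in X_V .
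\end{equation}
The choice of $\vw$ is irrelevant because $C_c^\infty(\YY;\R^3)$ is dense in $X_0$.

There are two classical solutions of \eqref{cell1}. The \emph{Stokes flow} $(\vs_U,q_U)$ has $\dive\vs_U=0$, and its drag is $\mathbb MU$, where $\mathbb M$ is the Stokes resistance matrix. The \emph{Lam\'e flow} has $\Pi=0$ and minimizes $\fa(\vv,\vv)$ on $X_U$; we denote its drag by $\mathbb LU$. Both matrices are symmetric and positive definite.

\begin{defi}
A \emph{cell flow with velocity $U$} is a solution $(\vv,\Pi)\in X_U\times L^2(\YY)$ of \eqref{cell1} such that
\begin{equation}\label{cell2}
\Pi\ge0,\qquad\dive(\Pi\vv)+(\gamma-1)\Pi\dive\vv\le0\quad\text{in }\mathcal D'(\YY).
\end{equation}
We denote by $\KK(U)$ the closed convex hull of the drags of all cell flows with velocity $U$.
\end{defi}

With an equality sign, the second relation in \eqref{cell2} is the continuity equation written for the pressure. The Lam\'e flow is a cell flow, so $\mathbb LU\in\KK(U)$.

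\begin{theorem}\label{thm:crit}
Let $\gamma\ge2$, let the holes be given by \eqref{critical}, and let $[\vr_\e,\vu_\e]$ be finite energy weak solutions in $\Om_\e$. Then \eqref{bounds} holds, and so does \eqref{conv} along a subsequence. The limit satisfies $\int_\Om\vr=M$, $\dive(\vr\vu)=0$ in $\mathcal D'(\R^3)$, and
\begin{equation}\label{brink}
\dive(\vr\vu\otimes\vu)+\nabla p(\vr)+\kappa\vd=\dive\SSS(\nabla\vu)+\vr\vf+\vg\quad\text{in }\mathcal D'(\Om),
\end{equation}
where $\vd\in L^2(\Om;\R^3)$ and $\vd(x)\in\KK(\vu(x))$ for a.e.\ $x$. Moreover, there are $c,C>0$, depending only on $T,\mu,\eta$, such that
\begin{equation}\label{gap}
|\vd|\le C|U|,\qquad U\cdot\mathbb LU\le\vd\cdot U\le U\cdot\mathbb MU-c|U|^2\qquad\text{for all }U\in\R^3,\ \vd\in\KK(U).
\end{equation}
In particular, unless $\vu\equiv0$, the limit solves neither \eqref{NS} nor the Brinkman system with friction $\kappa\mathbb M\vu$.
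\end{theorem}

\begin{remark}\rm
If $\vf=0$ and $\vg$ is not a gradient, then \eqref{brink} and \eqref{gap} force $\vu\not\equiv0$. Since $\Sigma_\e\to\kappa|\Om|$ and $\kappa>0$ is arbitrary, the hypothesis $\Sigma_\e\to0$ in Theorem \ref{thm:sub} cannot be replaced by a smallness condition. For a ball of radius $R$, the classical explicit solutions give $\mathbb M=6\pi\mu R\,\II$ and $\mathbb L=\frac{2\nu}{2\nu+\mu}\mathbb M$. In that case $\vd\cdot\vu$ is at least $\frac8{11}$ of its Stokes value.
\end{remark}

\section{Construction of the inverse of the divergence}\label{sec:bog}

Fix $\zeta\in C_c^\infty(B(0,1))$ with $\zeta=1$ on $B(0,3/4)$, and put $\zeta_n(x)=\zeta((x-x_n)/r_n)$. Let $\Bog_{Y_n}$ be obtained by rescaling the operator \eqref{john} of $B(0,1)\setminus T_n$. For $\vp\in W^{1,q}(B_n;\R^3)$ define
\[
K_n\vp=\zeta_n\vp-\Bog_{Y_n}\Big(\dive(\zeta_n\vp)-\langle\dive(\zeta_n\vp)\rangle_{Y_n}\Big)\in W^{1,q}_0(B_n;\R^3).
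\]
Then $K_n\vp=\vp$ on $T_{\e,n}$. Since $\dive(\zeta_n\vp)$ has integral zero over $B_n$, we have $\dive K_n\vp=-|Y_n|^{-1}\int_{T_{\e,n}}\dive\vp$ in $Y_n$. Write $\vp_n=\langle\vp\rangle_{B_n}$. By \eqref{john} and Poincar\'e's inequality, for $1<q<\infty$ and constant vectors $V$,
\begin{equation}\label{K}
\|\nabla K_n(\vp-\vp_n)\|_q\le C\|\nabla\vp\|_{L^q(B_n)},\qquad\|\nabla K_nV\|_q\le Cr_n^{3/q-1}|V|,\qquad\dive K_nV=0 .
\end{equation}

For $\vp\in W^{1,q}_0(\Om;\R^3)$ we define the restriction
\[
R_\e\vp=\vp-\sum_nK_n\vp\in W^{1,q}_0(\Om_\e;\R^3).
\]
It satisfies
\begin{equation}\label{divR}
\dive R_\e\vp=\dive\vp+\sum_n\frac{1_{Y_n}}{|Y_n|}\int_{T_{\e,n}}\dive\vp\quad\text{in }\Om_\e ,
\end{equation}
and, by \eqref{K},
\begin{equation}\label{Rloc}
\|\nabla R_\e\vp\|_{L^q(B_n)}\le C\big(\|\nabla\vp\|_{L^q(B_n)}+r_n^{3/q-1}|\vp_n|\big).
\end{equation}
For $q<3$, the inequalities of H\"older and Sobolev give $r_n^{3/q-1}|\vp_n|\le C\|\vp\|_{3q/(3-q)}\le C\|\nabla\vp\|_q$. Hence
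\begin{equation}\label{R1}
[R_\e\vp]_q\le C\|\nabla\vp\|_q,\qquad1<q<3 .
\end{equation}
Summing \eqref{Rloc} with $q=2$, we find
\begin{equation}\label{R2}
\|\nabla R_\e\vp\|_2^2\le C\Big(\|\nabla\vp\|_2^2+\sum_nr_n|\vp_n|^2\Big).
\end{equation}
Together with \eqref{Rloc} for $q=3$, this yields
\begin{equation}\label{R3}
[R_\e\vp]_3+(1+\Sigma_\e)^{-1/2}\|\nabla R_\e\vp\|_2\le C\big(\|\nabla\vp\|_3+\|\vp\|_\infty\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:bog}]
Extend $f$ by zero, and put $\vp=\Bog_\Om f$ and $\Bog_\e f=R_\e\vp$. As $\dive\vp=0$ in the holes, \eqref{divR} gives $\dive\Bog_\e f=f$. Estimate \eqref{b1} follows from \eqref{R1}. Estimate \eqref{b2} follows from \eqref{R3}, because the H\"older, Gagliardo--Nirenberg and Sobolev inequalities give
\[
\|\nabla\vp\|_3+\|\vp\|_\infty\le C\|\nabla\vp\|_2^{1/2}\|\nabla\vp\|_6^{1/2}.
\]
Under \eqref{sep}, the Sobolev--Poincar\'e inequality on $B_n^*$ shows that
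\[
|\vp_n|\le Cr_n^{-1/2}\|\vp-\langle\vp\rangle_{B_n^*}\|_{L^6(B_n^*)}+|\langle\vp\rangle_{B_n^*}|\le Cr_n^{-1/2}\|\nabla\vp\|_{L^2(B_n^*)}+C\e^{-3/2}\|\vp\|_{L^2(B_n^*)} .
\]
Thus $\sum_nr_n|\vp_n|^2\le C\|\nabla\vp\|_2^2$, and the last assertion follows from \eqref{R2}.
\end{proof}

The following lemma shows that $[\,\cdot\,]_q$ suffices to control the convective term.

\begin{lemma}\label{lem:tri}
Let $\vu\in W^{1,2}_0(\Om_\e;\R^3)$ and $\sigma\ge0$. Let $Z$ be a measurable set which contains $\supp\phi$ and every ball $B_n$ that meets $\supp\phi$. Then
\begin{align}
\int\sigma|\vu|^2|\nabla\phi|&\le C[\phi]_3\|\sigma\vu\|_2\big(\|\nabla\vu\|_{L^2(Z)}+\|\vu\|_{L^6(Z)}\big),\label{tri1}\\
\int\sigma|\vu|^2|\nabla\phi|&\le C[\phi]_q\|\sigma\|_t\|\nabla\vu\|_2^2\qquad\text{if }\tfrac1t+\tfrac1q=\tfrac23 .\label{tri2}
\end{align}
\end{lemma}

\begin{proof}
On $\Om\setminus H_\e$ use the inequalities of H\"older and Sobolev. Since $\vu$ vanishes on a fixed fraction of $B_n$, we have
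\begin{equation}\label{sob}
\|\vu\|_{L^6(B_n)}\le C\|\nabla\vu\|_{L^2(B_n)} .
\end{equation}
The integral over $B_n$ is therefore bounded by $C[\phi]_3\|\sigma\vu\|_{L^2(B_n)}\|\nabla\vu\|_{L^2(B_n)}$, and also by $C[\phi]_q\|\sigma\|_t\|\nabla\vu\|_{L^2(B_n)}^2$. Sum over the balls that meet $\supp\phi$, using the Cauchy--Schwarz inequality in the first case.
\end{proof}

\section{Asymptotic analysis of the compressible flow}\label{sec:hom}

In this section we assume only that
\[
\Sigma_\e\le C,\qquad\max_nr_n\to0 ,
\]
which covers both Theorem \ref{thm:sub} and Theorem \ref{thm:crit}. Note that $|H_\e|\to0$ and $|\Om_\e|\ge\frac78|\Om|$. We abbreviate
\[
p_\e=p(\vr_\e),\qquad\vh_\e=\vr_\e\vf+\vg,\qquad\mathbb T_\e=\vr_\e\vu_\e\otimes\vu_\e+p_\e\II-\SSS(\nabla\vu_\e).
\]
By Lemma \ref{lem:int},
\begin{equation}\label{mom}
\int\mathbb T_\e:\nabla\phi+\vh_\e\cdot\phi=0\qquad\text{for all }\phi\in W^{1,3}_0(\Om_\e;\R^3).
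\end{equation}

\subsection{Uniform estimates}

From \eqref{mom} and \eqref{tri1} we obtain, for $\phi$ and $Z$ as in Lemma \ref{lem:tri},
\begin{equation}\label{key}
\Big|\int p_\e\dive\phi\Big|\le C\big([\phi]_3+\|\nabla\phi\|_2\big)\Big((1+\|\vr_\e\vu_\e\|_2)\big(\|\nabla\vu_\e\|_{L^2(Z)}+\|\vu_\e\|_{L^6(Z)}\big)+\|\vh_\e\|_{L^{6/5}(Z)}\Big).
\end{equation}
Let
\[
P=\sup_{A\subset\Om_\e,\ |A|>0}|A|^{-1/3}\int_Ap_\e,\qquad N=\|\vr_\e\|_{3,\infty}.
\]
The number $P$ is equivalent to $\|p_\e\|_{3/2,\infty}$, and it is finite by Lemma \ref{lem:int}. Since $\gamma\ge2$,
\[
N\le C\|\vr_\e\|_{3\gamma/2,\infty}\le CP^{1/\gamma}\le C(1+P^{1/2}).
\]
Interpolation gives $\|\vr_\e\|_{6/5}\le CM^{3/4}N^{1/4}$. Hence \eqref{energy}, Korn's inequality in $\Om$ and \eqref{oneil} imply
\[
\|\nabla\vu_\e\|_2+\|\vh_\e\|_{6/5}\le C(1+N^{1/4}),\qquad\|\vr_\e\vu_\e\|_2\le C(1+N^{5/4}).
\]
Apply \eqref{key} with $Z=\Om$ and $\phi=\Bog_\e(1_A-|A|/|\Om_\e|)$. By \eqref{b2}, $[\phi]_3+\|\nabla\phi\|_2\le C|A|^{1/3}$. Therefore
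\[
P\le C\int p_\e+C(1+N^{3/2})\le C\int p_\e+C(1+P^{3/4}).
\]
For $\lambda>0$ the set $\{\vr_\e>\lambda\}$ has measure at most $M/\lambda$, so
\[
\int p_\e\le a\lambda^{\gamma-1}M+(M/\lambda)^{1/3}P .
\]
Choosing $\lambda$ large, we conclude that $P\le C$. This proves \eqref{bounds}, and also
\begin{equation}\label{more}
\|p_\e\|_{3/2,\infty}+\|\vr_\e\|_{3,\infty}+\|\vr_\e\vu_\e\|_2+\|\vr_\e\vu_\e\otimes\vu_\e\|_{3/2}+\|\vh_\e\|_2\le C .
\end{equation}

Suppose now that $\gamma>2$ and that \eqref{sep} holds. Then $q=(\beta/\gamma)'\in[2,3)$, and the exponent in \eqref{tri2} is $t=\min\{3\gamma-3,6\}\le\beta$. Test the momentum equation with $\Bog_\e f$, where $f\in L^q_0(\Om_\e)$. Theorem \ref{thm:bog} and \eqref{tri2} give $|\int p_\e f|\le C(1+\|\vr_\e\|_\beta)\|f\|_q$. As $\int p_\e\le C$, we get $\|\vr_\e\|_\beta^\gamma\le C(1+\|\vr_\e\|_\beta)$. Thus $\vr_\e$ is bounded in $L^\beta(\Om)$.

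\subsection{The momentum equation in the unperforated domain}

Define the viscous and the inertial force on the $n$-th hole by
\begin{equation}\label{forces}
\vF_n\cdot V=-\int\SSS(\nabla\vu_\e):\nabla K_nV,\qquad\vJ_n\cdot V=\int\vr_\e\vu_\e\otimes\vu_\e:\nabla K_nV\qquad(V\in\R^3).
\end{equation}
Put $\vF_\e=\sum_n\vF_n1_{B_n}/|B_n|$, $\vJ_\e=\sum_n\vJ_n1_{B_n}/|B_n|$, and
\[
E_n=\int_{B_n}|\nabla\vu_\e|^2,\qquad m_n=\Big(\frac1{r_n}\int_{B_n}\vr_\e^2\Big)^{1/2}.
\]

\begin{lemma}\label{lem:mom}
We have
\begin{equation}\label{ext}
\dive\mathbb T_\e+\vF_\e+\vJ_\e+\mathbf e_\e=\vh_\e\quad\text{in }\mathcal D'(\Om),
\end{equation}
where $\mathbf e_\e\to0$ in $W^{-1,6/5}(\Om)$. Moreover,
\begin{equation}\label{FJ}
|\vF_n|\le C(r_nE_n)^{1/2},\qquad|\vJ_n|\le Cm_nE_n,\qquad m_n\le Cr_n^{1-2/\gamma}.
\end{equation}
In particular, $\|\vF_\e\|_1\le C\Sigma_\e^{1/2}$ and $\|\vJ_\e\|_1\le C\max_nr_n^{1-2/\gamma}$.
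\end{lemma}

\begin{proof}
Let $\vp\in W^{1,6}_0(\Om;\R^3)$ and take $\phi=R_\e\vp$ in \eqref{mom}. Since $\dive K_n\vp_n=0$, the pressure does not act on $K_n\vp_n$, and
\[
\int_\Om\mathbb T_\e:\nabla\vp+\vh_\e\cdot\vp=\sum_n(\vF_n+\vJ_n)\cdot\vp_n+\sum_n\int_{B_n}\mathbb T_\e:\nabla K_n(\vp-\vp_n)+\vh_\e\cdot K_n\vp .
\]
The last sum defines $\langle\mathbf e_\e,\vp\rangle$. By Morrey's inequality and \eqref{K},
\[
\|K_n\vp\|_\infty\le Cr_n^{1/2}\|\nabla K_n\vp\|_6\le C\|\nabla\vp\|_6 .
\]
Using \eqref{K} once more, we get
\[
|\langle\mathbf e_\e,\vp\rangle|\le C\big(\|\mathbb T_\e\|_{L^{6/5}(H_\e)}+\|\vh_\e\|_{L^1(H_\e)}\big)\|\nabla\vp\|_6 .
\]
The bracket tends to zero, because $\mathbb T_\e$ and $\vh_\e$ are bounded in $L^{4/3}$ and $|H_\e|\to0$.

The bound on $\vF_n$ follows from \eqref{K} with $q=2$. From \eqref{K} with $q=6$ and \eqref{sob},
\[
|\vJ_n|\le Cr_n^{-1/2}\|\vr_\e\|_{L^2(B_n)}\|\vu_\e\|_{L^6(B_n)}^2\le Cm_nE_n .
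\]
Finally, $P\le C$ gives $\langle\vr_\e^\gamma\rangle_{B_n}\le Cr_n^{-2}$. By Jensen's inequality, $\langle\vr_\e^2\rangle_{B_n}\le Cr_n^{-4/\gamma}$, which is the bound on $m_n$.
\end{proof}

\subsection{Strong convergence of the density}

We follow the effective viscous flux method of Lions \cite{Lions}, with truncations as in \cite{FNP}. Pass to a subsequence such that $\vu_\e\to\vu$ weakly in $W^{1,2}_0$ and strongly in $L^4$, $\vr_\e\to\vr$ weakly in $L^2$, and $\vr_\e$ generates a Young measure $(\omega_x)$, see \cite{Ball}. Bars denote weak $L^1$ limits. Clearly $\int\vr=M$ and $\dive(\vr\vu)=0$ in $\mathcal D'(\R^3)$. So \eqref{rdiv} holds for $[\vr,\vu]$ as well as for $[\vr_\e,\vu_\e]$.

As $\vr_\e\vu_\e\in L^2$ is divergence free, $\dive(\vr_\e\vu_\e\otimes\vu_\e)=\vr_\e(\vu_\e\cdot\nabla)\vu_\e$. This is bounded in $L^1$ by \eqref{more}. Taking the divergence of \eqref{ext}, we see that $G_\e=p_\e-\nu\dive\vu_\e$ satisfies
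\[
\Delta G_\e=\dive\big(\vh_\e-\vr_\e(\vu_\e\cdot\nabla)\vu_\e-\vF_\e-\vJ_\e-\mathbf e_\e\big).
\]
Since $L^1(\Om)$ embeds compactly in $W^{-1,6/5}(\Om)$, the right-hand side is precompact in $W^{-2,6/5}(\Om)$. Also $G_\e$ is bounded in $L^{6/5}(\Om)$. Interior elliptic regularity shows that $G_\e$ converges strongly in $L^{6/5}_{\rm loc}(\Om)$.

Let $\tau_k(s)=\min\{s,k\}$. It follows that, a.e.\ in $\Om$,
\begin{align*}
\nu\Big(\overline{\tau_k(\vr)\dive\vu}-\overline{\tau_k(\vr)}\dive\vu\Big)&=\overline{p(\vr)\tau_k(\vr)}-\overline{p(\vr)}\;\overline{\tau_k(\vr)}\\
&=\frac12\iint(p(s)-p(t))(\tau_k(s)-\tau_k(t))\,d\omega_x(s)\,d\omega_x(t).
\end{align*}
By \eqref{rdiv} and \eqref{more}, the integral over $\Om$ of the left-hand side is at most
\[
C\sup_\e\|\vr_\e-\tau_k(\vr_\e)\|_2\le Ck^{-1/2}.
\]
The right-hand side is nonnegative and nondecreasing in $k$, so it vanishes for every $k$. Thus $\omega_x$ is a Dirac mass for a.e.\ $x$, and $\vr_\e\to\vr$ in measure. In view of \eqref{bounds}, this proves \eqref{conv}.

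\subsection{The limit equations}

Along a further subsequence, $\vF_\e$ and $\vJ_\e$ converge weakly-$*$ to finite measures $\vF$ and $\vJ$ on $\Om$. Letting $\e\to0$ in \eqref{ext}, we obtain
\begin{equation}\label{lim}
\dive(\vr\vu\otimes\vu)+\nabla p(\vr)+\vF+\vJ=\dive\SSS(\nabla\vu)+\vr\vf+\vg\quad\text{in }\mathcal D'(\Om).
\end{equation}

\begin{lemma}\label{lem:J}
If $\vF$ has no atoms, then $\vJ=0$.
\end{lemma}

\begin{proof}
For $\gamma>2$ this follows from Lemma \ref{lem:mom}. For $\gamma=2$ we argue in the spirit of concentration-compactness \cite{LionsCC}. We may assume that $(|\nabla\vu_\e|^2+|\vu_\e|^6)\,dx$ converges weakly-$*$ to a measure $\fm$. By \eqref{FJ}, $|\vJ|\le C\fm$.

\emph{Step 1: $\vJ$ is purely atomic.} Let $x_0\in\Om$ with $\fm(\{x_0\})=0$. Let $\delta$ be so small that $Z=\overline{B(x_0,4\delta)}\subset\Om$. Choose $\chi\in C_c^\infty(B(x_0,3\delta))$ with $0\le\chi\le1$ and $\chi=1$ on $B(x_0,2\delta)$. For $x_n\in B(x_0,\delta)$ put
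\[
\vp=\chi\,\nabla\Delta^{-1}\big(r_n^{-1}1_{Y_n}\big),
\]
where $\Delta^{-1}$ is the Newtonian potential. The field $\nabla\Delta^{-1}(r_n^{-1}1_{Y_n})$ is bounded by $C$, and by $C_\delta r_n^2$ on $\supp\nabla\chi$. Its gradient is bounded in $L^3$ by the Calder\'on--Zygmund theorem. Hence, for small $\e$, we have $\|\nabla\vp\|_3+\|\vp\|_\infty\le C$ with $C$ independent of $\delta$. By \eqref{divR},
\[
\big|\dive R_\e\vp-r_n^{-1}1_{Y_n}\big|\le C_\delta r_n^2\quad\text{in }\Om_\e .
\]
For small $\e$ we may apply \eqref{key} with $\phi=R_\e\vp$ and this $Z$. Using \eqref{R3}, \eqref{more} and $p_\e=a\vr_\e^2$, we find
\[
\limsup_{\e\to0}\max_{x_n\in B(x_0,\delta)}m_n^2\le C\big(\fm(Z)^{1/2}+\fm(Z)^{1/6}+|Z|^{1/3}\big).
\]
The right-hand side tends to zero with $\delta$. So \eqref{FJ} gives
\[
|\vJ|(B(x_0,\delta))\le o(1)\,\fm\big(\overline{B(x_0,\delta)}\big)\qquad\text{as }\delta\to0 .
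\]
By Besicovitch's differentiation theorem, the density of $\vJ$ with respect to $\fm$ vanishes $\fm$-a.e.\ outside the atoms of $\fm$.

\emph{Step 2: $\vJ$ has no atoms.} Let $x_0\in\Om$. Test \eqref{lim} with $\vp=\Phi((x-x_0)/\delta)$, where $\Phi\in C_c^\infty(B(0,1);\R^3)$ is divergence free and $\Phi(0)$ is arbitrary. The pressure drops out, and $\|\nabla\vp\|_3$ does not depend on $\delta$. Since $\vr\vu\otimes\vu-\SSS(\nabla\vu)\in L^{3/2}(\Om)$, letting $\delta\to0$ gives $\Phi(0)\cdot\vJ(\{x_0\})=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:sub}]
If $\Sigma_\e\to0$, then $\vF=0$ by Lemma \ref{lem:mom}, and $\vJ=0$ by Lemma \ref{lem:J}. Thus \eqref{lim} is the momentum equation in $\Om$. The energy inequality passes to the limit by \eqref{conv} and weak lower semicontinuity.
\end{proof}

\section{Holes of critical size}\label{sec:crit}

We now prove Theorem \ref{thm:crit}. Here $\Sigma_\e\to\kappa|\Om|$, so Section \ref{sec:hom} applies. It remains to prove \eqref{gap} and to identify $\vF$.

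The domains $D_R=B(0,R)\setminus T$, $R\ge1$, are John domains with a common constant. Suppose $\Pi$ solves \eqref{cell1}, $\nabla\vv\in L^2$ and $\langle\Pi\rangle_{D_R}\to0$ as $R\to\infty$. Then \eqref{necas} on $D_R$ and Fatou's lemma give
\begin{equation}\label{extnecas}
\|\Pi\|_{L^2(\YY)}\le C\|\nabla\vv\|_2 .
\end{equation}
The condition on the means holds in particular if $\Pi\in L^2(\YY)$.

\subsection{The cell problem}

\begin{lemma}\label{lem:sign}
Every cell flow satisfies $\int_\YY\Pi\dive\vv\le0$.
\end{lemma}

\begin{proof}
By \eqref{cell2},
\begin{equation}\label{psi}
(\gamma-1)\int_\YY\psi\,\Pi\dive\vv\le\int_\YY\Pi\,\vv\cdot\nabla\psi
\end{equation}
for Lipschitz functions $\psi\ge0$ with compact support in $\YY$. By Hardy's inequality, $\vv/\dist(\cdot,T)$ is square integrable near $T$. Cutting off near $T$, we therefore see that \eqref{psi} holds for all Lipschitz $\psi\ge0$ with compact support in $\R^3$.

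Choose coordinates $y=(y',y_3)$ in which $U'=0$. Let $R\ge6$, $\chi(t)=\min\{1,(2-|t|)_+\}$, and
\[
\psi_R(y)=\chi\Big(\frac{\log_+|y'|}{\log R}\Big)\chi\Big(\frac{y_3}{R^4}\Big).
\]
Then $\psi_R=1$ on $B(0,R)$, and $\supp\psi_R\subset\{|y'|\le R^2,\ |y_3|\le2R^4\}$. We claim that $\|\vv\cdot\nabla\psi_R\|_2\le C$.

First, $\|\partial_3\psi_R\|_2+\|\partial_3\psi_R\|_3\le C$ and $\vv-U\in L^6$, so $\|v_3\partial_3\psi_R\|_2\le C$. Next, put $\ell=6R^4$ and $\vw=\chi(2|y|/\ell)(\vv-U)$. Then $\|\nabla\vw\|_2\le C$, $\vw$ vanishes for $|y|\ge\ell$, and $\vw'=\vv'$ on $\supp\psi_R$. The gradient $\nabla'\psi_R$ is supported in $\{R\le|y'|\le R^2\}$, where
\[
|\nabla'\psi_R|\le\frac1{|y'|\log R}\le\frac4{|y'|\log(\ell/|y'|)} .
\]
For a.e.\ $y_3$, Leray's inequality \cite{Ler} on the disc of radius $\ell$ states that
\[
\int_{|y'|<\ell}\frac{|\vw|^2}{|y'|^2\log^2(\ell/|y'|)}\,dy'\le4\int_{|y'|<\ell}|\nabla'\vw|^2\,dy' .
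\]
Integration in $y_3$ gives $\|\vv'\cdot\nabla'\psi_R\|_2\le C$, which proves the claim.

For $\psi=\psi_R$, the right-hand side of \eqref{psi} is thus at most $C\|\Pi\|_{L^2(|y|>R)}$. Let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of \eqref{gap}]
The inequalities define a closed convex set of vectors $\vd$. So it suffices to consider the drag $\vd$ of a cell flow $(\vv,\Pi)$. Taking $\vw=\vv$ in \eqref{drag} and using Lemma \ref{lem:sign}, we get
\[
\vd\cdot U\ge\fa(\vv,\vv)\ge U\cdot\mathbb LU .
\]
Taking $\vw=\vs_V$, we get $\vd\cdot V=\fa(\vv,\vs_V)$. Hence
\begin{equation}\label{dist}
\mu\|\nabla(\vv-\vs_U)\|_2^2\le\fa(\vv,\vv)-2\,\vd\cdot U+U\cdot\mathbb MU\le U\cdot\mathbb MU-\vd\cdot U .
\end{equation}
This implies $\|\nabla\vv\|_2\le C|U|$, and so $|\vd|\le C|U|$.

Let $q_U^-=\max\{-q_U,0\}$. Since $\Pi\ge0$, inequality \eqref{extnecas} for the pair $(\vv-\vs_U,\Pi-q_U)$ gives
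\[
\|q_U^-\|_2\le\|\Pi-q_U\|_2\le C\|\nabla(\vv-\vs_U)\|_2 .
\]
The Stokes pressure has the expansion $q_U(y)=-\frac{\mathbb MU\cdot y}{4\pi|y|^3}+O(|y|^{-3})$ at infinity \cite[Section V.3]{Galdi}. Therefore $q_U^-\not\equiv0$ for $U\ne0$. By continuity and homogeneity in $U$, we have $\|q_U^-\|_2\ge c|U|$. Inserting this into \eqref{dist} finishes the proof.
\end{proof}

\subsection{The flow near a typical hole}

With $\vF_n$ from \eqref{forces}, set
\[
U_n=\langle\vu_\e\rangle_{Q_n},\qquad\vd_n=\frac{\vF_n}r,\qquad\Lambda_n=\big\langle|\nabla\vu_\e|^2+p_\e\big\rangle_{Q_n}.
\]

\begin{lemma}\label{lem:blow}
Suppose that, along a subsequence and for some indices $n=n(\e)$, we have $U_n\to U$, $\vd_n\to\vd$ and $\Lambda_n\le C$. Then $\vd$ is the drag of a cell flow with velocity $U$.
\end{lemma}

\begin{proof}
Let $L=\e/(2r)$. For $|y|<L$ put
\[
\vv_\e(y)=\vu_\e(x_n+ry),\qquad\sigma_\e(y)=r\vr_\e(x_n+ry),\qquad\Pi_\e(y)=rp_\e(x_n+ry).
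\]
With $\vf,\vg$ evaluated at $x_n+ry$, the momentum equation becomes
\begin{equation}\label{resc}
\dive(\sigma_\e\vv_\e\otimes\vv_\e)+\nabla\Pi_\e=\dive\SSS(\nabla\vv_\e)+r\sigma_\e\vf+r^2\vg\quad\text{in }D_L .
\end{equation}
The bound on $\Lambda_n$, the Sobolev--Poincar\'e inequality on $Q_n$, and \eqref{more} give the following estimates on $B(0,L)$:
\begin{equation}\label{rb}
\|\nabla\vv_\e\|_2+\|\vv_\e-U_n\|_6+\|\sigma_\e\|_{3,\infty}\le C,\qquad L^{-3}\int\Pi_\e\le Cr .
\end{equation}
Along a subsequence, $\vv_\e$ converges to some $\vv\in X_U$, weakly in $W^{1,2}_{\rm loc}(\R^3)$ and strongly in $L^2_{\rm loc}(\R^3)$.

\emph{Step 1: bound on the pressure.} Fix $R\ge1$, and let $A_t=\{t<|y|<2t\}$. Test \eqref{resc} with $\vw=\xi(|y|)y/|y|^3$. Here $\xi$ vanishes on $[0,R]$ and at $L$, equals $1$ on $[2R,L/2]$, and is affine on the two remaining intervals. Then $\dive\vw=\xi'(|y|)/|y|^2$, so
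\[
R^{-3}\int_{A_R}\Pi_\e\le Cr+C\int_{R<|y|<L}\Big(\frac{|\nabla\vv_\e|+\sigma_\e|\vv_\e|^2}{|y|^3}+\frac{r\sigma_\e+r^2}{|y|^2}\Big).
\]
By \eqref{rb}, the integrals of $|\nabla\vv_\e|$, $\sigma_\e$ and $\sigma_\e|\vv_\e-U_n|^2$ over $A_t\cap B(0,L)$ are bounded by $Ct^{3/2}$, $Ct^2$ and $Ct$, respectively. We sum over dyadic $t\ge R$ and use $r\log L+r^2L\to0$. The result is
\begin{equation}\label{ann}
\limsup_{\e\to0}\,\langle\Pi_\e\rangle_{A_R}\le C/R .
\end{equation}
The tensor $\sigma_\e\vv_\e\otimes\vv_\e$ is bounded in $L^{6/5}(D_{2R})$. Hence \eqref{necas} and \eqref{ann} show that $\Pi_\e$ is bounded in $L^{6/5}(D_{2R})$. We may assume that $\Pi_\e\to\Pi\ge0$ weakly in this space for every $R$.

\emph{Step 2: the linear equation and the drag.} Since $\gamma\ge2$,
\[
\sigma_\e=r^{1-1/\gamma}(\Pi_\e/a)^{1/\gamma}\to0\quad\text{in }L^2(D_R).
\]
Thus $\sigma_\e\vv_\e\otimes\vv_\e\to0$ in $L^{6/5}(D_R)$, and \eqref{resc} yields \eqref{cell1}. By \eqref{ann}, $\langle\Pi\rangle_{D_R}\to0$ as $R\to\infty$. So $\Pi\in L^2(\YY)$ by \eqref{extnecas}.

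The field $KV(y)=(K_nV)(x_n+ry)$ does not depend on $\e$, and $V-KV$ is a divergence free element of $X_V$. By \eqref{forces},
\[
\vd_n\cdot V=-\int\SSS(\nabla\vv_\e):\nabla KV\to\fa(\vv,V-KV).
\]
Hence $\vd$ is the drag of $(\vv,\Pi)$.

\emph{Step 3: the transport inequality.} By \eqref{resc} and Step 2, $\Delta(\Pi_\e-\nu\dive\vv_\e)\to0$ in $W^{-2,6/5}_{\rm loc}(\YY)$. Therefore $\Pi_\e-\nu\dive\vv_\e$ converges strongly in $L^{6/5}_{\rm loc}(\YY)$. Let
\[
\theta_k(t)=\min\{(t-1/k)_+,k\},\qquad b_k(t)=t^{1/\gamma}\int_0^{t^{1/\gamma}}\frac{\theta_k(s^\gamma)}{s^2}\,ds .
\]
The function $\Pi_\e^{1/\gamma}$ is a constant multiple of the rescaled density. So \eqref{ren} gives
\[
\dive(b_k(\Pi_\e)\vv_\e)+\theta_k(\Pi_\e)\dive\vv_\e=0 .
\]
Since $b_k(t)\le C_kt^{1/\gamma}$, the functions $b_k(\Pi_\e)$ are bounded in $L^2_{\rm loc}$. The strong convergence of $\Pi_\e-\nu\dive\vv_\e$ and the monotonicity of $\theta_k$ imply, along a subsequence,
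\[
\nu\Big(\overline{\theta_k(\Pi)\dive\vv}-\overline{\theta_k(\Pi)}\dive\vv\Big)=\overline{\theta_k(\Pi)\Pi}-\overline{\theta_k(\Pi)}\,\Pi\ge0 .
\]
Consequently
\[
\dive\big(\overline{b_k(\Pi)}\,\vv\big)+\overline{\theta_k(\Pi)}\dive\vv\le0\quad\text{in }\mathcal D'(\YY).
\]
As $k\to\infty$, we have $\theta_k(t)\uparrow t$ and $b_k(t)\uparrow t/(\gamma-1)$. Monotone convergence, applied to the Young measure of $\Pi_\e$, shows that $\overline{\theta_k(\Pi)}\uparrow\Pi$ and $\overline{b_k(\Pi)}\uparrow\Pi/(\gamma-1)$ a.e. Since $\Pi\in L^2(\YY)$, dominated convergence gives \eqref{cell2}.
\end{proof}

\subsection{Identification of the friction -- end of the proof}

Let $(U_\e,\vd_\e,\Lambda_\e)$ be the step function equal to $(U_n,\vd_n,\Lambda_n)$ on each $Q_n$. We set it equal to zero on the rest of $\Om$, whose measure tends to zero. Then $U_\e\to\vu$ in $L^2(\Om)$, and $\Lambda_\e$ is bounded in $L^1(\Om)$. By \eqref{FJ},
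\[
\|\vd_\e\|_2^2\le C\e^3r^{-1}\sum_nE_n\le C .
\]
We may thus assume that $\vd_\e\to\vd$ weakly in $L^2(\Om;\R^3)$. For $\vp\in C_c(\Om;\R^3)$,
\[
\int\vF_\e\cdot\vp=\kappa\sum_n\e^3\vd_n\cdot\vp_n\to\kappa\int\vd\cdot\vp .
\]
So $\vF=\kappa\vd\,dx$. Lemma \ref{lem:J} gives $\vJ=0$, and \eqref{lim} becomes \eqref{brink}.

Along a subsequence, $(U_\e,\vd_\e,\Lambda_\e)$ generates a Young measure $(\lambda_x)$ on $\R^7$. It consists of probability measures, because the sequence is bounded in $L^1$. For a.e.\ $x$, the first marginal of $\lambda_x$ is the Dirac mass at $\vu(x)$, and the mean of the second marginal is $\vd(x)$.

Let $\Gamma\subset\R^7$ be the closed set of all limits of triples $(U_n,\vd_n,\Lambda_n)$, taken along subsequences $\e\to0$ and arbitrary indices $n=n(\e)$. A compact set disjoint from $\Gamma$ contains no such triple when $\e$ is small. Hence $\lambda_x$ is carried by $\Gamma$ for a.e.\ $x$. By Lemma \ref{lem:blow}, the second marginal of $\lambda_x$ is then carried by $\KK(\vu(x))$. This set is closed and convex, so $\vd(x)\in\KK(\vu(x))$.

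Finally, \eqref{gap} shows that $\vd\ne0$ and $\vd\ne\mathbb M\vu$ at almost every point where $\vu\ne0$. This gives the last assertion and completes the proof of Theorem \ref{thm:crit}.\qed

\section{Conclusions and perspectives}

For $\gamma\ge2$, the threshold below which holes do not affect a steady compressible flow is the same as for an incompressible one, and it does not depend on $\gamma$. At the threshold the two theories differ, since the compressible fluid feels strictly less friction. Three questions are not settled here.

First, we prove nothing for $1<\gamma<2$, although weak solutions exist in that range \cite{PW}. The inertial force on a hole is bounded in \eqref{FJ} by $r_n^{1-2/\gamma}$ times the local dissipation, and this bound is of no use for $\gamma<2$. We do not know whether Theorem \ref{thm:sub} extends to these exponents, even for a single shrinking hole.

Second, Theorem \ref{thm:crit} determines the friction only up to the set $\KK(\vu)$. If every cell flow around $T$ has $\Pi=0$, then $\KK(U)=\{\mathbb LU\}$, and \eqref{brink} is Brinkman's law with the Lam\'e matrix in place of the Stokes matrix. We have not decided whether this is so, even for a ball.

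Third, the range $1<\alpha<3$ at fixed Mach number is not treated.

\end{document}
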